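\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ui}{\mathcal I}
\newcommand{\EE}{\mathcal E}
\newcommand{\RR}{\mathcal R}
\newcommand{\MM}{\mathcal M}
\newcommand{\bfs}{\boldsymbol s}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Diophantine properties of IETs along curves]
{Diophantine properties of IETs along curves:\\ Quantitative connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boshernitzan and Chaika proved that every ergodic interval exchange transformation (IET) $T$ of $\ui=[0,1)$ satisfies
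\[
\liminf_{n\to\infty}\,n\,|T^n(x)-y|=0 \tag{A1}
\]
for almost all $(x,y)\in\ui^2$. We show that this remains true on curves. For every ergodic IET there is a countable set $\EE\subset\R$ such that, for every almost everywhere differentiable function $f$,
\[
\liminf_{n\to\infty}\,n\,|T^n(x)-f(x)|=0
\quad\text{for a.\,a. } x \text{ with } f'(x)\notin\EE. \tag{A2}
\]
Thus (A1) holds almost everywhere on every strictly convex curve, and on every line whose slope is not in $\EE$. Exceptional slopes do occur.

On $C^2$ curves of nonzero curvature we treat all rates. For every ergodic IET and every monotone sequence $s_n\to\infty$, the almost sure value of $\liminf s_n|T^n(x)-y|$ on the curve equals its almost sure value on the square.
\end{abstract}

\maketitle
\tableofcontents

\section{\bf\large Introduction}

Let $T$ be an IET of $\ui=[0,1)$, ergodic for Lebesgue measure. Given a sequence $\bfs=\{s_n\}$ tending to infinity, consider the connectivity gauge
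\[
\phi_{\bfs}(x,y)=\liminf_{n\to\infty}\,s_n\,|T^nx-y|,
\]
written $\phi_\alpha$ when $s_n=n^\alpha$. The main theorem of Boshernitzan and Chaika \cite{BC} says that $\phi_1=0$ almost everywhere on $\ui^2$. They also show that no sequence with $s_n/n\to\infty$ works for all ergodic IETs.

We strengthen their theorem by letting the target depend on the starting point, so that $(x,y)$ is confined to a curve $y=f(x)$. A curve is a null set, and it is not invariant under $T\times\mathrm{id}$. Hence neither (A1) nor the zero-one laws used to prove it apply there. We prove the following.
\begin{itemize}
\item For every ergodic IET, $\phi_1=0$ almost everywhere on the graph of any differentiable function, except where the slope lies in a countable set that depends only on $T$ (Theorem~\ref{thm:main}).
\item On $C^2$ curves of nonzero curvature, every gauge $\phi_{\bfs}$ with $\bfs$ monotone has the same almost sure value as on the square (Theorem~\ref{thm:all}). For almost every IET this gives a Khintchine theorem on curves (Corollary~\ref{cor:khin}).
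\item Some slopes have to be excluded, and their number is unbounded even among uniquely ergodic IETs (Theorem~\ref{thm:lines}).
\end{itemize}

Section~\ref{sec:results} contains the statements and a comparison with earlier work. Theorem~\ref{thm:main} rests on a general result about functions with few local patterns (Section~\ref{sec:attr}), which does not involve IETs. The proof of Theorem~\ref{thm:all} (Section~\ref{sec:all}) is independent of that result.

\section{\bf\large Notation and Definitions}

We write $\lam$ for Lebesgue measure, $|W|=\lam(W)$, and $B(x,\rho)=(x-\rho,x+\rho)$. Finite sets count as countable. Throughout, $T$ is a $\lam$-ergodic IET of $r$ intervals, and $\Sigma$ is the set of their $r+1$ endpoints. Such a $T$ is minimal.

\subsection{Intervals and Towers}
An interval $W\subset\ui$ \emph{travels} under $S=T^{\pm1}$ for time $a$ if each of $S,\dots,S^a$ is a translation on $W$.

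\begin{lem}\label{lem:travel}
No nondegenerate interval travels forever. In particular, a nondegenerate closed interval $W\subset\ui$ travels under $T$ until a finite time $a\ge0$ at which $T^aW$ meets $\Sigma$.
\end{lem}
\begin{proof}
Otherwise two images overlap. Replacing $W$ by an image, we get $S^qx=x+p$ on $W$ with $q\geq1$ and $|p|<|W|$. By induction $S^{mq}x=x+mp$ on $W$ for all $m$. So $p=0$, which contradicts minimality.
\end{proof}

We use the standard description of induced maps \cite[Chapter~5]{CFS}. There is $d=d(r)$ with the following property. If $Y\subset\ui$ is a union of at most $r+1$ intervals $[\alpha,\beta)$, then $Y$ splits into at most $d$ intervals $Y_i$ with constant first return times $h_i$. Each $Y_i$ travels for time $h_i$, and the \emph{levels} $T^jY_i$, $0\le j<h_i$, partition $\ui$.

\subsection{Scale Sequences}
A \emph{monotone scale sequence} is a non-decreasing sequence $\bfs$ of positive numbers tending to infinity. The next lemma is known (see \cite{BC}, \cite{C}).

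\begin{lem}\label{lem:plane}
For a monotone scale sequence, $\phi_{\bfs}$ is a.\,e.\ equal on $\ui^2$ to a constant $\Phi(T,\bfs)\in\{0,\infty\}$.
\end{lem}
\begin{proof}
We have $\phi_{\bfs}(Tx,y)\le\phi_{\bfs}(x,y)$. We also have $\phi_{\bfs}(x,T^{-1}y)\le\phi_{\bfs}(x,y)$ if $T^{-1}$ is continuous at $y$. By ergodicity $\phi_{\bfs}$ is a.\,e.\ constant. By \cite{BC}, for every sequence $(x_n)$ in $\ui$ the number $\liminf s_n|x_n-y|$ is $0$ or $\infty$ for a.\,a.\ $y$.
\end{proof}

\section{\bf\large Results on IETs}\label{sec:results}

\subsection{The Gauge $\phi_1$ on Curves}
\begin{thm}\label{thm:main}
For every ergodic IET $T$ there is a countable set $\EE(T)\subset\R$ with the following property. If $I\subset\ui$ is an interval and $f\colon I\to\ui$ is differentiable almost everywhere, then $\phi_1(x,f(x))=0$ for a.\,a.\ $x\in I$ with $f'(x)\notin\EE(T)$.
\end{thm}

\begin{cor}\label{cor:main}
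We have $\phi_1(x,f(x))=0$ for a.\,a.\ $x$ in each of the following cases:
\begin{enumerate}
\item $f$ is strictly convex or strictly concave;
\item $f$ is real analytic and not affine;
\item $f(x)=cx+b$, where $c\notin\EE(T)$ and $b$ is arbitrary.
\end{enumerate}
\end{cor}

In the first two cases $f'$ takes each value only on a null set. Integrating the third case over $b$ gives back (A1).

\begin{rem}
The theorem in \cite{BC} covers every ergodic measure $\mu$. If $\mu$ has no atoms, the map $x\mapsto\mu([0,x])$ turns $(T,\mu)$ into a $\lam$-ergodic IET. Moreover, $|J|/\mu(J)$ stays bounded as an interval $J$ shrinks to a $\mu$-typical endpoint. So Theorem~\ref{thm:main} holds for $\mu$ too, with curves drawn in the coordinates $\mu([0,x])$, $\mu([0,y])$.
\end{rem}

The slope $1$ is exceptional for the golden mean rotation, for which $\phi_1(x,x)=1/\sqrt5$. Other slopes can be exceptional as well.

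\begin{thm}\label{thm:lines}
Let $\vartheta=(3+\sqrt5)/2$. For every $m$ there are a uniquely ergodic IET and $m$ segments in $\ui^2$, of slopes $\vartheta,\vartheta^2,\dots,\vartheta^m$, on which $\phi_1$ is bounded away from zero.
\end{thm}

\subsection{All Monotone Scale Sequences}
\begin{thm}\label{thm:all}
Let $T$ be an ergodic IET, let $\bfs$ be a monotone scale sequence, and let $f\colon I\to\ui$ be of class $C^2$ on an interval $I\subset\ui$. Then
\[
\phi_{\bfs}(x,f(x))=\Phi(T,\bfs)\quad\text{for a.\,a. } x \text{ with } f''(x)\ne0.
\]
\end{thm}

Chaika \cite{C} proved that for almost every IET (with irreducible permutation) $\Phi(T,\bfs)=0$ for all monotone scale sequences such that $s_n/n$ is monotone and $\sum 1/s_n=\infty$. If $\sum1/s_n<\infty$, then $\Phi(T,\bfs)=\infty$ by the Borel--Cantelli lemma. This gives the following.

\begin{cor}\label{cor:khin}
Almost every IET has the following property. Let $\bfs$ be a monotone scale sequence with $s_n/n$ monotone, and let $f$ be $C^2$ with $f''\neq0$ almost everywhere. Then, for a.\,a.\ $x$, the gauge $\phi_{\bfs}(x,f(x))$ equals $0$ if $\sum1/s_n=\infty$ and equals $\infty$ otherwise.
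\end{cor}

\subsection{Earlier Work}
Targets of the form $f(x)$ were studied by Kleinbock and Zheng \cite{KZ} under the name \emph{twisted recurrence}. Their zero-one laws concern expanding systems with summable mixing rates, while no IET is mixing \cite{Ka}. They also note that for rotations the problem depends only on $f(x)-x$, and then reduces to the criterion of Fuchs and Kim \cite{FK}. This reduction is not available for other IETs.

The results of \cite{C} include statements on all horizontal and vertical lines, for almost every IET. Counting results under Diophantine conditions are in \cite{CC}. We know of no earlier result on curves that holds for every ergodic IET. The classical model for Theorem~\ref{thm:all} is the Khintchine theorem for planar curves \cite{BDV}, \cite{VV}.

The towers in Section~\ref{sec:proofmain} are those of \cite{BC}, which go back to \cite{Ka}. The new point is that their two ends are asymptotically independent along a curve. Both main proofs also use the idea behind Jarn\'\i k's bound for lattice points on convex curves \cite{J}: two nearby special points determine the slope.

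\section{\bf\large Functions with Small Attractors}\label{sec:attr}

Let $\Omega$ be the space of measurable functions $\R\to[-1,1]$ modulo null sets, with the weak$^*$ topology. It is compact and metrizable, and $h_ta=a(\cdot+t)$ is a continuous flow on it. The following definition is a continuous version of the string attractors of Kempa and Prezza \cite{KP}.

\begin{defi}
A finite set $P\subset\R$ is an \emph{$s$-attractor} for $a\in\Omega$ if for every bounded interval $W$ there is $t$ such that $h_ta=a$ on $W$ and $\dist(W+t,P)\le s$.
\end{defi}

If $P$ is a $0$-attractor for $u$, and $a(x)$ is a fixed function of $h_xu|_{[-s,s]}$, then $P$ is an $s$-attractor for $a$.

\begin{thm}\label{thm:dec}
Let $u_k,v_k\in\Omega$ vanish outside $[0,1]$, have $0$-attractors of at most $R$ points, and converge to $u,v$ in $\Omega$. Then there are a countable set $\EE\ni0$ and a subsequence along which
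\[
\int_E u_k\cdot(v_k\circ f)\longrightarrow\int_E u\cdot(v\circ f)
\]
for every bi-Lipschitz $C^1$ diffeomorphism $f$ of $\R$ and every compact set $E\subset\{x: f'(x)\notin\EE\}$.
\end{thm}

We first study the flows that arise by magnifying such functions. We then prove an estimate at one scale, and finally sum over scales.

\subsection{Limit Flows}
Given $a^1,\dots,a^R\in\Omega$, let $X$ be the set of all $a\in\Omega$ with the following property: for every bounded interval $W$ there are $i,t$ such that $a=h_ta^i$ on $W$ and $\dist(W+t,0)\le1$. This set is closed and invariant. We call it a \emph{limit flow}. Put $K=6R$ and $K'=2K+2$.

\begin{lem}\label{lem:blocks}
\begin{enumerate}
\item $X$ carries at most $K$ ergodic probability measures.
\item For every $\ell\ge1$ there are $g_1,\dots,g_K\in[\ell,K'\ell]$ such that, for each $a\in X$, we have $h_{g_i}a=a$ on $W$ for some $i$ and some interval $W\subset[0,2K'\ell]$ of length $\ell$.
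\end{enumerate}
\end{lem}
\begin{proof}
The restriction of $a\in X$ to any interval of length $2\ell$ is a translate of the restriction of some $a^i$ to a subinterval of $[-3\ell,3\ell]$. Hence it contains a translate of one of the $K$ functions $a^i|_{[j\ell,(j+1)\ell]}$, $-3\le j\le2$. Call these the $\ell$-blocks.

(1) We argue as in \cite{B}. Take generic points for $K+1$ distinct ergodic measures. Two of them contain a common $\ell$-block inside $[0,2\ell]$ for arbitrarily large $\ell$. The averages along these blocks converge to both measures, a contradiction.

(2) A $K'\ell$-block that occurs in an element of $X$ consists of $K+1$ pieces of length $2\ell$. Two of these pieces contain the same $\ell$-block, at a distance $g\in[\ell,K'\ell]$. Choose one such $g$ for each $K'\ell$-block, and recall that $a|_{[0,2K'\ell]}$ contains a $K'\ell$-block.
\end{proof}

Part (2) is a form of partial rigidity, available at every scale. Weak limits of this kind are a familiar tool for joinings of flows and of their rescalings; see \cite{Ka}, \cite{FL}, \cite{DR}.

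\begin{prop}\label{prop:flow}
Let $X,Y$ be limit flows. For all but countably many $c$, every finite measure on $X\times Y$ invariant under the flow $h_t\times h_{ct}$ is invariant under the whole $\R^2$-action $h_t\times h_s$.
\end{prop}
\begin{proof}
Let $m,m'$ be the sums of the ergodic probability measures on $X,Y$. Let $\mathcal H_c\subset L^2(m\times m')$ consist of the functions that are invariant under $h_t\times h_{ct}$ and orthogonal to the $\R^2$-invariant ones. These spaces are pairwise orthogonal, so only countably many are nonzero (cf.\ \cite{PS}).

Suppose the proposition fails. Then for uncountably many $c\neq0$ with $\mathcal H_c=0$ there is a probability measure $J_c$ that is invariant under $h_t\times h_{ct}$ but not under $\R^2$. Its marginals are dominated by $m$ and $m'$. So the formula
\[
\langle P_c\xi,\xi'\rangle=\int\xi(a)\xi'(b)\,dJ_c(a,b)
\]
defines a contraction $P_c\colon L^2(m)\to L^2(m')$. With $U_t\xi=\xi\circ h_t$ we have $P_cU_t=U_{ct}P_c$. By separability there are $c_n\to c$ in our uncountable set, $c_n\ne c$, such that $P_{c_n}\to P_c$ and $P_{c_n}^*\to P_c^*$ strongly. Write $P=P_c$ and $J=J_c$.

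Fix $\tau>0$. Apply Lemma~\ref{lem:blocks}(2) with $\ell_n=\tau/|c_n-c|$ to get numbers $g_{i,n}$. Along a subsequence,
\[
(c_n-c)g_{i,n}\to\tau_i,\quad \tau\le|\tau_i|\le K'\tau,\qquad (h_{g_{i,n}}\times\mathrm{id})_*J\to J_i .
\]
Each $J_i$ is invariant under $h_t\times h_{ct}$. For $g=g_{i,n}$, the two strong convergences give
\begin{align*}
\langle PU_g\xi,\xi'\rangle&=\langle P_{c_n}U_g\xi,\xi'\rangle+o(1)
=\langle U_{c_ng}P\xi,\xi'\rangle+o(1)\\
&=\langle U_{(c_n-c)g}PU_g\xi,\xi'\rangle+o(1)
=\langle PU_g\xi,U_{-\tau_i}\xi'\rangle+o(1).
\end{align*}
Hence $J_i$ is also invariant under $\mathrm{id}\times h_{\tau_i}$.

We claim that $J\le2K'\sum_iJ_i$. Let $G\ge0$ be continuous, with Birkhoff limit $G^*$ for the flow $h_t\times h_{ct}$. For $J$-a.\,a.\ $(a,b)$, the averages of $G$ over subintervals of $[0,2K'\ell_n]$ of length $\ell_n$ tend uniformly to $G^*(a,b)$. Keeping only the index and the interval supplied by Lemma~\ref{lem:blocks}(2), we obtain
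\[
\liminf_{n\to\infty}\frac1{2K'\ell_n}\int_0^{2K'\ell_n}\sum_iG(h_{t+g_{i,n}}a,h_{ct}b)\,dt\ge\frac{G^*(a,b)}{2K'} .
\]
Integrating against $J$ and using Fatou's lemma proves the claim.

Now let $\tau\to0$ and pass to limits of the $J_i$. The limits are $\R^2$-invariant, and $2K'$ times their sum dominates $J$. An $\R^2$-invariant measure is a combination of products of ergodic measures, as one sees by averaging in each variable separately. So $J$ has a bounded density with respect to $m\times m'$. Since $\mathcal H_c=0$, this density is $\R^2$-invariant, a contradiction.
\end{proof}

\subsection{One Scale}
Fix a smooth odd function $F\ne0$ supported in $[-\frac14,\frac14]$. Let $\Omega_R$ be the set of compactly supported $a\in\Omega$ that have a $1$-attractor of at most $R$ points.

\begin{defi}
A bounded open interval $Q$ with $0\notin\overline Q$ is \emph{$\eps$-resonant} for $(a,b)$ if there are a compact interval $I$ and $f\in C^1(I)$ with $f'(I)\subset Q$ such that
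\[
\Big|\int_Ia\cdot(b*F)\circ f\Big|>\eps\Big(\int_I|a|+\int_{f(I)}|b|\Big)+\frac1{|Q|}.
\]
\end{defi}
Note that enlarging $Q$ preserves resonance.

\begin{prop}\label{prop:one}
Let $R,\eps,\theta>0$, and let $\nu$ be a non-atomic probability measure with compact support in $\R\setminus\{0\}$. There is $\delta>0$ such that, for all $a,b\in\Omega_R$, the union of the $\eps$-resonant intervals of length at most $\delta$ has $\nu$-measure at most $\theta$.
\end{prop}
\begin{proof}
Otherwise there are $a_n,b_n\in\Omega_R$ and $\delta_n\to0$ for which the unions $Q_n^*$ satisfy $\nu(Q_n^*)>\theta$. We shall pass to a subsequence for which $\supp\nu\cap\limsup Q^*_n$ is countable. This is a contradiction, since that set has $\nu$-measure at least $\theta$.

\emph{Clusters.} For a small $\beta=\beta(\eps,\nu)>0$, chosen below, put
\[
A_n=\Big\{x:\int_{x-1}^{x+1}|a_n|\ge\beta\Big\},
\]
and define $B_n$ in the same way from $b_n$. Every bounded gap of $A_n$ has the same length as a gap lying within distance $2$ of the attractor. So the gaps longer than $1$ have at most $6R$ different lengths. Passing to a subsequence, each of these lengths either stays below a constant $L\geq1$ or tends to infinity. Removing the gaps of the second kind from the convex hull of $A_n$ leaves compact intervals, which we call \emph{clusters}.

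Apply the attractor property to the $(L+3)$-neighbourhood of a cluster. We find a cluster of the same length within distance $L+4$ of the attractor. So for large $n$ the clusters have at most $R$ different lengths. Passing to a subsequence again, each of these lengths is bounded (\emph{short} clusters) or tends to infinity (\emph{long} clusters). Do the same for $B_n$.

\emph{Two countable sets.} We now have finitely many sequences of lengths of clusters and of gaps between clusters. Let $g_n$ be a finite sum of such sequences for $A_n$, and let $g_n'$ be one for $B_n$. By a diagonal argument we may assume that all the ratios $g_n'/g_n$ converge in $[0,\infty]$. Let $\EE_1$ consist of their limits and the negatives of these.

Let $p_{n,1},\dots,p_{n,R}$ be the attractor of $a_n$. We may assume that $h_{p_{n,i}}a_n\to a^i$. Then every limit point of a sequence $h_{x_n}a_n$ lies in the limit flow $X$ defined by $a^1,\dots,a^R$. Define $Y$ from $b_n$ in the same way. Let $\EE_2$ be the countable set given by Proposition~\ref{prop:flow}.

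Take $c\in\supp\nu\cap\limsup Q_n^*$ with $c\notin\EE_2$. We show that $c\in\EE_1$. Along a subsequence there are $I_n,f_n$ such that $f_n'\to c$ uniformly and
\[
\Big|\int_{I_n}a_n\cdot(b_n*F)\circ f_n\Big|>\eps M_n+\delta_n^{-1},\qquad M_n=\int_{I_n}|a_n|+\int_{f_n(I_n)}|b_n| .
\]
In particular $M_n\to\infty$.

The points $x$ with $f_n(x)\notin B_n$ contribute at most $C\beta M_n$ to the integral of the absolute value of the integrand. Here $C$ depends only on $F$ and $\nu$. The same is true of the points $x\notin A_n$. Indeed, for each $y$ the integral of $|a_n|$ over $\{x\in I_n\setminus A_n:|f_n(x)-y|\le1\}$ is at most $C\beta$, and we can apply Fubini's theorem.

Choose $\beta$ so that these two contributions total at most $\eps M_n/2$. Consider the nonempty intervals $I_n\cap\Gamma\cap f_n^{-1}\Gamma'$, where $\Gamma,\Gamma'$ are clusters of $A_n,B_n$. Call them \emph{pieces}. The integral over the union of the pieces has modulus at least $\eps M_n/2$.

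\emph{Pieces involving a long cluster.} A $2$-separated subset of $A_n\cap I_n$ has at most $M_n/\beta+2$ points. Hence the number of clusters meeting $I_n$, and their total length inside $I_n$, are $O(M_n)$. The same holds for $B_n$ and $f_n(I_n)$. The long clusters and the gaps between clusters have lengths tending to infinity. Therefore only $o(M_n)$ pieces involve a long cluster.

Let $S_n$ be the union of these pieces. Along a subsequence the measures
\[
\frac1{M_n}\int_{S_n}\delta_{(h_xa_n,\,h_{f_n(x)}b_n)}\,dx
\]
converge to a finite measure $J$ on $X\times Y$, which is invariant under $h_t\times h_{ct}$. Since $c\notin\EE_2$, it is invariant under $\mathrm{id}\times h_s$. The function $b*F$ has a bounded primitive, so
\[
\int\xi(a)\,(b*F)(0)\,dJ(a,b)=0
\]
for every continuous $\xi$.

Take $\xi(a)=\sigma^{-1}\int_0^\sigma a$. The functions $(b_n*F)\circ f_n$ are uniformly bounded and uniformly Lipschitz. So replacing $a_n(x)$ by $\xi(h_xa_n)$ changes the integral over $S_n$ by $O(\sigma M_n)$. Letting $\sigma\to0$, we see that $S_n$ contributes $o(M_n)$.

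\emph{Pieces involving two short clusters.} These have bounded length, so there are at least $\eps'M_n$ of them, for some $\eps'>0$. For large $n$ a short cluster belongs to at most one piece. Thus, along these pieces, the positions of $\Gamma$ and of $\Gamma'$ in the ordered lists of clusters are strictly monotone, and both have range $O(M_n)$.

It follows that for two of the pieces both positions differ by at most a constant independent of $n$. The distances $g_n,g_n'$ between the left endpoints of the corresponding clusters are sums of boundedly many of our lengths. Moreover $g_n\to\infty$ and $g_n'=|c|g_n+o(g_n)$. Hence $c\in\EE_1$.
\end{proof}

\subsection{Summing over Scales}
The following lemma will prevent the resonant part of a function from concentrating where $f'$ has the resonant value.

\begin{lem}\label{lem:spread}
Let $u$ have a $0$-attractor of at most $R$ points. Let $I_1,\dots,I_n$ be non-overlapping bounded intervals longer than $\rho_0$. Suppose that $e_j(x)\ge0$ is a fixed function of $h_xu|_{[-\rho_0,\rho_0]}$ and that $\int_\R e_j\le\theta$, for each $j$. Then $\sum_j\int_{I_j}e_j\le CR\theta$, with $C$ absolute.
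\end{lem}
\begin{proof}
Consider the intervals $W=[i\rho_0,(i+1)\rho_0]$, $i\in\Z$, that meet $\bigcup I_j$. Apply the attractor property to the $2\rho_0$-neighbourhood of $W$, obtaining $t$. Then $W+t$ lies in one of at most $CR$ intervals $Z=[i'\rho_0,(i'+2)\rho_0]$, and $\int_{Z-t}e_j=\int_Ze_j$ for all $j$.

Suppose that $n_Z$ intervals $W$ lead to the same $Z$. The corresponding intervals $Z-t\supset W$ overlap at most three times. Hence $\int_We_j\le\int_Ze_j\le3\theta/n_Z$ for all $j$. Each $W$ overlaps at most two of the $I_j$, so the sum is at most $6\theta$ times the number of intervals $Z$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:dec}]
For a kernel $g$ write $g_\rho(x)=\rho^{-1}g(x/\rho)$. If $g$ is smooth, compactly supported and of mean zero, Plancherel's theorem gives
\begin{equation}\label{eq:sq}
\int_0^\infty\|w*g_\rho\|_2^2\,\frac{d\rho}\rho\le C_g\|w\|_2^2 .
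\end{equation}
Put
\[
\zeta=F*F*F*F,\qquad \gamma(x)=\frac1x\int_0^x\zeta,\qquad G=F*F*\int_{-\infty}^{\,\cdot}F .
\]
These functions are smooth and supported in $[-1,1]$. We have $\int G=0$ and $\zeta=(x\gamma)'=(G*F)'$. Since $\int\gamma=\int_0^\infty\hat\zeta(t)\,dt/t>0$, we may normalize $F$ so that $\int\gamma=1$. Note that $\rho\,\partial_\rho\gamma_\rho=-\zeta_\rho$. Suppressing $k$, define
\[
U_\rho=u_k*(\gamma')_\rho,\qquad V_\rho=v_k*G_\rho,\qquad
\Lambda_\rho(I,f)=\int_IU_\rho\cdot(V_\rho*F_\rho)\circ f .
\]
A star will mark the same objects with $u_k$ and $v_k$ interchanged.

\emph{Step 1: the exceptional set.} Expand in binary digits:
\[
U_\rho=\sum_m2^{-m}\alpha_m,\qquad V_\rho=\sum_m2^{-m}\beta_m .
\]
Here $\alpha_m$ is the $m$-th digit of $|U_\rho|$ times the sign of $U_\rho$, and likewise for $\beta_m$. The index $m$ is bounded below by a constant. We have $\sum4^{-m}|\alpha_m|\le U_\rho^2$ and $\sum4^{-m}|\beta_m|\le V_\rho^2$. The rescaled functions $\alpha_m(\rho\,\cdot)$ and $\beta_m(\rho\,\cdot)$ lie in $\Omega_R$.

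Fix an integer $M\geq1$ and an interval $Q$ with rational endpoints. Call $m$ \emph{resonant} if $Q$ is $4^{-M}$-resonant for $(\alpha_m(\rho\,\cdot),\beta_{m'}(\rho\,\cdot))$ for some $m'$ with $|m'-m|\le M$. This is a Borel condition on $\rho$, since it suffices to test countably many pairs $(I,f)$. Put
\[
e^Q_\rho=\sum_{m\text{ resonant}}4^{-m}|\alpha_m|,\qquad H_k(Q,M)=\int_0^1\!\!\int_\R e^Q_\rho\,dx\,\frac{d\rho}\rho .
\]
By \eqref{eq:sq} these numbers are bounded. Pass to a subsequence along which all $H_k(Q,M)$ and $H_k^*(Q,M)$ converge, with limits $H(Q,M)$ and $H^*(Q,M)$. These limits are monotone in $Q$.

For $\theta>0$, the set of $c\ne0$ with $\inf_{Q\ni c}H(Q,M)\ge\theta$ is closed in $\R\setminus\{0\}$. We claim that it is countable. If not, it carries a compactly supported non-atomic probability measure $\nu$. Cover $\supp\nu$, with multiplicity at most two, by very short rational intervals $Q_j$ that meet it. Given $\theta'>0$, Proposition~\ref{prop:one} and \eqref{eq:sq} show that for a fine enough cover
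\[
\sum_j\nu(Q_j)H_k(Q_j,M)\le CM\theta'\quad\text{for all }k .
\]
The limit of the left side is at least $\theta$, a contradiction for small $\theta'$.

Let $\EE$ consist of $0$ and of all $c$ such that, for some $M$, either $\inf_{Q\ni c}H(Q,M)>0$ or $\inf_{Q\ni1/c}H^*(Q,M)>0$. This set is countable.

\emph{Step 2: an estimate for $\Lambda_\rho$.} Fix $f$ and $E$. Constants $C$ may now depend on $f$, $E$ and $R$. If $f'(I)\subset Q$, then
\begin{equation}\label{eq:lam}
|\Lambda_\rho(I,f)|\le C2^{-M}\Big(\int_IU_\rho^2+\int_{f(I)}V_\rho^2\Big)+C2^M\!\int_Ie^Q_\rho+C\rho\Big(1+\frac1{|Q|}\Big).
\end{equation}
To see this, expand $\Lambda_\rho=\sum2^{-m-m'}\Lambda_{m,m'}$, where $\Lambda_{m,m'}=\int_I\alpha_m\cdot(\beta_{m'}*F_\rho)\circ f$. There are three cases.
\begin{itemize}
\item If $m'>m+M$, or if $|m'-m|\le M$ and $m$ is resonant, use $|\Lambda_{m,m'}|\le C\int_I|\alpha_m|$.
\item If $m>m'+M$, use $|\Lambda_{m,m'}|\le C(\rho+\int_{f(I)}|\beta_{m'}|)$.
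\item Otherwise, $|\Lambda_{m,m'}|\le4^{-M}(\int_I|\alpha_m|+\int_{f(I)}|\beta_{m'}|)+\rho/|Q|$ by non-resonance.
\end{itemize}
Summing the geometric series gives \eqref{eq:lam}.

\emph{Step 3: telescoping.} Fix $M$ and $\theta,\delta\in(0,1)$. By compactness, $E$ is covered by finitely many non-overlapping compact intervals $I_j$ whose union $E'$ satisfies $|E'\setminus E|<\delta$, and such that $f'(I_j)\subset Q_j$ with
\[
|Q_j|<\delta,\qquad H(Q_j,M)<\theta,\qquad H^*(Q_j^{-1},M)<\theta .
\]
Choose $c_j\in f'(I_j)$, and take $\rho_0<1$ smaller than all $|I_j|$ and $|f(I_j)|$. Differentiating in $\rho$ gives
\begin{equation}\label{eq:tel}
\int_{E'}\big[u_k\cdot v_k\circ f-(u_k*\gamma_{\rho_0})\cdot(v_k*\gamma_{\rho_0})\circ f\big]=\int_0^{\rho_0}\sum_j(X_{j,\rho}+Y_{j,\rho})\,\frac{d\rho}\rho,
\end{equation}
where
\[
X_{j,\rho}=\int_{I_j}(u_k*\zeta_\rho)\cdot(v_k*\gamma_\rho)\circ f,\qquad
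Y_{j,\rho}=\int_{I_j}(u_k*\gamma_\rho)\cdot(v_k*\zeta_\rho)\circ f .
\]
Integrate by parts, using $\zeta=(G*F)'$. In $X_{j,\rho}$ we then substitute $y=f(x)$. In $Y_{j,\rho}$ we first split $1=f'/c_j+(1-f'/c_j)$. This gives
\begin{align*}
X_{j,\rho}&=\pm\Lambda^*_\rho(f(I_j),f^{-1})+O(\rho),\\
\sum_jY_{j,\rho}&=-\sum_j\big(c_j^{-1}\Lambda_\rho(I_j,f)+O(\rho)\big)+Z_\rho .
\end{align*}
Here $Z_\rho=\int\omega\,b_\rho\,(v_k*\zeta_\rho)\,dy$ and $b_\rho=(u_k*\gamma_\rho)\circ f^{-1}$. The function $\omega$ is independent of $\rho$, is supported in $f(E')$, and satisfies $|\omega|\le C\delta$.

To bound $Z_\rho$, write $Z_\rho=-\int(v_k*(F*F*F)_\rho)\cdot(F_\rho*(\omega b_\rho))$. We have $|b_\rho|\le C$ and $\rho|b_\rho'|\le C|U_\rho|\circ f^{-1}$. Hence
\begin{gather*}
|F_\rho*(\omega b_\rho)|(y)\le C|F_\rho*\omega|(y)+C\delta\int_{y-\rho}^{y+\rho}|b_\rho'|,\\
\|F_\rho*(\omega b_\rho)\|_2\le C\|F_\rho*\omega\|_2+C\delta\|U_\rho\|_2 .
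\end{gather*}
The Cauchy--Schwarz inequality and \eqref{eq:sq} give $\int_0^\infty|Z_\rho|\,d\rho/\rho\le C\delta$.

To the terms $\Lambda_\rho$ we apply \eqref{eq:lam}, \eqref{eq:sq}, and Lemma~\ref{lem:spread} with $e_j=\int_0^{\rho_0}e_\rho^{Q_j}\,d\rho/\rho$. The terms $\Lambda^*_\rho$ are treated in the same way. For large $k$, the modulus of \eqref{eq:tel} is therefore at most
\[
C(2^{-M}+2^M\theta+\delta)+C'\rho_0,
\]
where $C'$ depends on the $I_j$ and $Q_j$ but not on $k$ or $\rho_0$. For fixed $\rho_0$, the functions $u_k*\gamma_{\rho_0}$ and $v_k*\gamma_{\rho_0}$ converge boundedly to $u*\gamma_{\rho_0}$ and $v*\gamma_{\rho_0}$. Let $k\to\infty$, then $\rho_0\to0$, then $\theta,\delta\to0$, and finally $M\to\infty$.
\end{proof}

\section{\bf\large Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

\begin{lem}\label{lem:tower}
Let $J$ travel under $T$ for time $h-1$, and let $J,\dots,T^{h-1}J$ be disjoint. Then the indicator $u$ of their union has a $0$-attractor of at most $r+6$ points.
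\end{lem}
\begin{proof}
Let $P$ consist of $\Sigma$, the endpoints of $T^{h-1}J$, the $T$-preimages of the endpoints of $J$, and the midpoint $p$ of a longest interval on which $u=1$. Let $W$ be a closed interval. If $u$ is a.\,e.\ constant on $W$, translate $W$ to $[-|W|,0]$ or centre it at $p$, according to the value of $u$.

Otherwise, suppose that $W$ misses $P$. Then $W\subset\ui$ and $T$ is a translation on $W$. The function $u\circ T-u=\one_J\circ T-\one_{T^{h-1}J}$ is constant on $W$. Since $u$ takes both values $0$ and $1$ there, the constant is $0$. So we may replace $W$ by $TW$. By Lemma~\ref{lem:travel} we meet $P$ after finitely many steps.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Fix $\eps\in(0,1)$. Inducing on $[0,1/k)$ gives a tower of intervals of width $w_k\le1/k$ and height $h_k$, with $1/d\le h_kw_k\le1$. Let $J$ be a subinterval of its base of length $\eps w_k$, and let $g_k=\lfloor h_k/3\rfloor$. Let $u_k$ and $v_k$ be the indicators of
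\[
\bigcup_{0\le i<g_k}T^iJ\qquad\text{and}\qquad\bigcup_{2g_k\le i<3g_k}T^iJ .
\]
If $u_k(x)v_k(y)=1$, then $T^nx$ and $y$ lie in the same interval $T^iJ$ for some $g_k<n<h_k$. For this $n$ we have $n|T^nx-y|\le\eps$.

Since $\|u_k\circ T-u_k\|_1\to0$, ergodicity shows that every weak limit of $u_k$ is constant on $\ui$. The same holds for $v_k$. Along a subsequence, both converge to $\beta\one_\ui$ with $\beta\ge\eps/(3d)$. By Lemma~\ref{lem:tower}, Theorem~\ref{thm:dec} applies. It gives a countable set $\EE_\eps$. Put $\EE(T)=\bigcup_{m\geq2}\EE_{1/m}$.

Suppose that the theorem fails for $f$. Then for some $\eps=1/m$ there is a compact set $E$ of positive measure on which $f'\notin\EE_\eps$ and $\phi_1(x,f(x))>\eps$. A function that is differentiable a.\,e.\ agrees with a $C^1$ function, together with its derivative, outside a set of arbitrarily small measure \cite[3.1.16]{Fe}. Also $f'\ne0$ on $E$. After shrinking $E$ and changing $f$ off $E$, we may thus assume that $f$ is a bi-Lipschitz $C^1$ diffeomorphism of $\R$.

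Now $u_k(x)v_k(f(x))\to0$ for every $x\in E$, because $g_k\to\infty$. But along a subsequence $\int_Eu_k\cdot v_k\circ f\to\beta^2|E|>0$. This is a contradiction.
\end{proof}

\section{\bf\large Proof of Theorem \ref{thm:all}}\label{sec:all}

\subsection{Visits of a Travelling Interval}
\begin{lem}\label{lem:visits}
Let $W$ travel under $S=T^{\pm1}$ for time $a$. Let $x\in W$, and let $B$ be an interval with $|B|<|W|$. Then at most one pair of consecutive elements of $\{0\le i\le a:S^ix\in B\}$ differ by more than $1/|W|$.
\end{lem}
\begin{proof}
Put $x_i=S^ix$. If $S^iW$ and $S^{i+e}W$ overlap for one $i$, then they are moved by the same translations, forwards and backwards. So the word $(x_{j+1}-x_j)_{0\le j<a}$ has period $e$.

Let $i<i+e$ be consecutive visits with $e>1/|W|$. Then $e$ is a period. By the pigeonhole principle there is also a period $q\le1/|W|$. If $e+q\le a$, the theorem of Fine and Wilf \cite{FW} shows that $g=\gcd(e,q)$ is a period. Then $x_i,x_{i+g},\dots,x_{i+e}$ is an arithmetic progression, so $i+g<i+e$ is a visit. This is impossible. Hence $e>a-1/|W|$, and there is no room for a second such gap.
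\end{proof}

\subsection{The Main Estimate}
It suffices to treat a compact interval $I\subset(0,1)$ with $f(I)\subset(0,1)$ and $f''\ne0$ on $I$. Put $\kappa=1/(10d+103)$. Let $\psi$ be a non-increasing sequence with $\psi(n)\ge n^{-1-\kappa}$. For $1\le N\le N'$ put
\[
\psi_N(n)=\psi(\max(n,N)),\qquad \Theta(x,y)=\min_{0\le n\le N'}\frac{|T^nx-y|}{\psi_N(n)},\qquad K_\theta=\one_{\{\Theta\ge\theta\}} .
\]
For a function $k$ of two variables let
\[
k^\rho(x,y)=\frac1{2\rho}\int_{-\rho}^\rho k(x,y+s)\,ds,\qquad \Delta k=k^\rho-k^{2\rho}.
\]
If $|k|\le1$, then $\Delta k$ is $C/\rho$-Lipschitz in $y$. In this section, constants $C$ depend only on $T$, $f$ and $I$.

\begin{prop}\label{prop:trace}
For all sufficiently small $\rho$, uniformly in $\psi$, $N$ and $N'$,
\[
\int_1^2\Big|\int_I\Delta K_\theta(x,f(x))\,dx\Big|\,d\theta\le C\rho^\kappa .
\]
\end{prop}
\begin{proof}
\emph{Step 1: scales.} Put
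\begin{gather*}
\eta=\rho^\kappa,\qquad M=\eta^{-d-10},\qquad L=\rho M^4/\eta,\qquad D=ML,\\
\ell=\eta^2L,\qquad H=\lceil1/L\rceil,\qquad \delta=H^{-1-\kappa}.
\end{gather*}
Then $\rho\le\ell$, $D^2=\eta\rho$, and $\eta L/4\le\delta\le L$.

We separate large and small radii. Let $\Theta_1$ be defined like $\Theta$, but using only those $n$ with $\psi_N(n)>\delta$. If $N'\ge H$, let $\Theta_2$ be defined like $\Theta$, with $\psi_N$ replaced by $\tilde\psi=\min(\psi_N,\delta)$. If $N'<H$, put $\Theta_2=\infty$. The lower bound on $\psi$ shows that $\Theta=\min(\Theta_1,\Theta_2)$ in both cases, and that $\tilde\psi$ is constant on $[0,H]$. Thus
\[
K_\theta=\one_{\{\Theta_1\ge\theta\}}\,\one_{\{\Theta_2\ge\theta\}} .
\]

\emph{Step 2: marked points.} Let $A=10(1+\max|f'|)$. A \emph{type} is a point $z\in L\Z$ within $3AL$ of $\Sigma$ such that $B(z,AL)\subset\ui$. There are at most $C$ types. Let $a(z)<\infty$ be the longest time for which $B(z,AL)$ travels under $T^{-1}$. The points $T^{-a}z$, $0\le a\le a(z)$, are the \emph{marked points} of type $z$.

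If the closure of $B(x,2AL)$ lies in $\ui$, then $x$ is within $L$ of a marked point. To see this, let the closed ball travel until it meets $\Sigma$, and pull back the point of $L\Z$ nearest to its centre. Fix a maximal $L$-separated set $S$ among the marked points within $AD$ of $\Sigma$. Then $\#S\le CM$.

Cut $I$ into \emph{windows} $W$ of length $D$, discarding a remainder shorter than $D$. Let the closed $3AL$-neighbourhood of $W$ travel until it meets $\Sigma$. Pull back the points of $S$ that lie within $2L$ of the image of $W$. The resulting points are again marked. So $W$ splits into at most $CM$ intervals $V_p\subset B(p,2L)$, where the points $p$ are marked and lie in one translate of $S$.

Treat $f(W)$ in the same way. We can then choose, for each $p$, a marked point $q$ such that the $L$-neighbourhood of $f(V_p)$ lies in $B(q,AL/2)$. For a given window, all these points $q$ lie in one translate of $S$.

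Write $p=T^{-a}z$ and $q=T^{-b}z'$. Near $(p,q)$ we use the coordinates
\[
x_0=T^ax=x-p+z,\qquad y_0=T^by=y-q+z' .
\]
Cut each $B(z,AL/2)$, once and for all, into at most $C\eta^{-2}$ intervals $J_0$ of length at most $\ell$. The intervals $J=J_0+p-z$ contained in $V_p$ are the \emph{cells}. They cover $I$ up to a set of measure $C\eta$. None of these choices depends on $\theta$.

\emph{Step 3: large radii.} We show that on a cell the factor $\one_{\{\Theta_1\geq\theta\}}$ can be replaced by a function of $x_0$ taken from a short list.

Induce on $Y=\ui\cap\bigcup_{\sigma\in\Sigma}[\sigma-2\ell,\sigma+2\ell)$. This gives at most $d$ intervals $Y_i$, of length at most $4\ell$, with left endpoints $y_i$. By Lemma~\ref{lem:travel}, $J_0$ travels for some time $a_0$ and then lies in $Y$. For $x_0\in J_0$, let $\sigma_i(x_0)$ be the first time $n\geq0$ at which $T^{a_0+n}x_0\in Y_i$.

Fix a point $x_J$ in the cell $J$. For $x\in J$ define
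\[
\tilde x_n=\begin{cases}T^nx_J,& n<a+a_0,\\ T^jy_i,& n\ge a+a_0\text{ and }T^nx\text{ lies in the level }T^jY_i.\end{cases}
\]
Let $\tilde\Theta(x)$ be defined like $\Theta_1(x,y)$, with $|T^nx-y|$ replaced by $|\tilde x_n-f(x_J)|$. If $|y-f(x)|\le2\rho$, the two quantities differ by at most $C\ell/\delta\le C\eta$, or are both infinite. So we may replace $\Delta K_\theta(x,f(x))$ by
\begin{equation}\label{eq:repl}
\one_{\{\tilde\Theta\ge\theta\}}(x)\cdot\Delta\one_{\{\Theta_2\ge\theta\}}(x,f(x)),
\end{equation}
at a total cost of $C\eta$ after integrating in $x$ and $\theta$. From now on $\theta$ is fixed. We bound the integral of \eqref{eq:repl} over the cells by $C\eta$.

The terms with $n<a+a_0$ in $\tilde\Theta$ do not depend on $x$. The remaining terms come from passages through the towers over the $Y_i$. The contribution of such a passage depends only on $i$ and on its starting time, and it is non-decreasing in that time. Hence $\{\tilde\Theta\ge\theta\}$ is either empty or of the form $\bigcap_i\{\sigma_i(x_0)\ge t_i\}$.

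For each $i$ the sets $\{\sigma_i\ge t\}$ are nested. So $C/\eta$ of them approximate all the others to within measure $\eta|J_0|$. Taking intersections, we get a family $\mathcal D(J_0)$ of at most $C\eta^{-d}$ subsets of $J_0$. For every cell over $J_0$, the set $\{\tilde\Theta\ge\theta\}$ differs from a member of $\mathcal D(J_0)$ by measure at most $C\eta|J_0|$.

\emph{Step 4: small radii.} Fix types $z,z'$. For $-a(z')\le t\le a(z)$ define a function $k_t$ on the box $B(z,AL/2)\times B(z',AL/2)$ as follows. Put $k_t(x_0,y_0)=0$ if
\begin{equation}\label{eq:hit}
|T^{n-t}x_0-y_0|<\theta\tilde\psi(n)\quad\text{for some }0\le n\le N',
\end{equation}
and $k_t(x_0,y_0)=1$ otherwise. (If $N'<H$, put $k_t=1$.) Extend $k_t$ by zero outside the box. Since $\theta\tilde\psi\le2L$, the map $T^b$ is a translation on the relevant balls about $y$. Therefore, on the box,
\[
\one_{\{\Theta_2\ge\theta\}}(x,y)=k_{a-b}(x_0,y_0).
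\]

We claim that
\begin{equation}\label{eq:var}
\sum_t|k_t-k_{t-1}|\le9\quad\text{at every point}.
\end{equation}
Call $m$ a \emph{visit} if $T^mx_0\in B(y_0,\theta\tilde\psi(0))$. Suppose that $k_{t-1}=1$ and $k_t=0$. By monotonicity of $\tilde\psi$, \eqref{eq:hit} can hold only with $n=0$. So $m=-t$ is a visit. Since $\tilde\psi$ is constant on $[0,H]$, none of $m+1,\dots,m+H$ is a visit.

For $-a(z)\le m\le0$, apply Lemma~\ref{lem:visits} to $B(x_0,AL/2)$ and $T^{-1}$. For $0\le m\le a(z')$, a visit means that $T^{-m}y_0\in B(x_0,\theta\tilde\psi(0))$, and we apply the lemma to $B(y_0,AL/2)$ and $T^{-1}$. In each range at most two visits are not followed by another within $H$ steps. So $k_t$ drops at most four times, which proves \eqref{eq:var}.

\emph{Step 5: the Radon transform.} For bounded $g$ of compact support put
\[
\RR g(c,s)=\int\Delta g(x,cx+s)\,dx .
\]
Clearly $|\RR g|\le\|g\|_1/\rho$. The Fourier transform of $\RR g$ in $s$ is $w(\rho\xi)\hat g(-c\xi,\xi)$, where $w(t)=\frac{\sin t}t-\frac{\sin2t}{2t}$. Since $w(t)^2\le C|t|$, Plancherel's theorem and the substitution $c\mapsto-c\xi$ give
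\begin{equation}\label{eq:radon}
\|\RR g\|_{L^2(dc\,ds)}^2\le C\rho\|g\|_2^2 .
\end{equation}

By \eqref{eq:var}, $\sum_t\|k_t-k_{t-1}\|_1\le CL^2$. So there are $t_0<\dots<t_n$, with $n\le C/\rho$, such that every $k_t$ is within $\eta^3\rho L$ of some $k_{t_i}$ in $L^1$. Define
\[
\MM(c,s)=\sum_{J_0}\ \max_{E\in\mathcal D(J_0)}\ \max_i\big|\RR\big(\one_E(x_0)k_{t_i}\big)(c,s)\big| .
\]

We estimate the inner maximum by the dyadic argument of Rademacher and Menshov. Each $k_{t_i}-k_{t_0}$ is a sum of differences $k_{t_{(l+1)2^j}}-k_{t_{l2^j}}$, at most one for each $j$. For fixed $j$, the squared $L^2$ norms of these differences sum to at most $CL^2$, by \eqref{eq:var}. So \eqref{eq:radon} bounds the $L^2$ norm of the inner maximum by $C\log(1/\rho)\rho^{1/2}L$. Accounting for the number of choices of $E$ and $J_0$, we get
\begin{equation}\label{eq:M}
\|\MM\|_2^2\le C\eta^{-d-4}\log^2(1/\rho)\,\rho L^2\le C\eta^{-d-5}\rho L^2 .
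\end{equation}
Also, $\MM$ is $CL/\rho$-Lipschitz in $s$.

\emph{Step 6: summation.} Call a slope $c$ \emph{bad} if one of the following holds:
\begin{enumerate}
\item $\int\MM(c,s)^2\,ds>\eta^{-d-6}\rho L^2$ for some pair of types;
\item $|c(p-p')-(q-q')|\le2\rho$ for some $p,p',q,q'\in S$ with $p\ne p'$.
\end{enumerate}
By \eqref{eq:M}, the bad slopes have measure at most $C\eta+CM^4\rho/L\le C\eta$. Since $f''\neq0$ on $I$, the windows on which $f'$ takes only bad values have total length at most $C\eta$.

In any other window $W$, choose a tangent line $y=cx+s_0$ whose slope is not bad. On $W$ it is within $CD^2=C\eta\rho$ of the graph of $f$. So replacing $f$ by this line changes \eqref{eq:repl} by at most $C\eta$. In the coordinates of $V_p$ the line is $y_0=cx_0+s(p)$, where
\[
s(p)=c(p-z)+s_0-q+z' .
\]
By Steps 3 and 4 and the choice of the $t_i$, the cells in $V_p$ contribute at most $\MM(c,s(p))+C\eta L$.

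Fix a pair of types. If $\MM(c,s)>\eta L$, then $\MM(c,\cdot)\geq\eta L/2$ on an interval of length $\eta\rho/C$ about $s$. As (1) fails, the set of such $s$ is covered by $C\eta^{-d-9}=C\eta M$ intervals of length $2\rho$. As (2) fails, each of these intervals contains $s(p)$ for at most one $p$ with this pair of types.

Thus at most $C\eta M$ of the intervals $V_p$ have $\MM(c,s(p))>\eta L$, and these contribute at most $CL$ each. The others contribute at most $C\eta L$ each. The window therefore contributes at most $C\eta ML=C\eta D$. Summing over the windows completes the proof.
\end{proof}

\subsection{Conclusion}
\begin{proof}[\bf Proof of Theorem \ref{thm:all}]
Suppose first that $s_n\le n^{1+\kappa}$, and take $\psi(n)=1/s_n$. Let $\chi(t)=\min(1,\max(t-1,0))$. The function $G=\chi(\Theta)=\int_1^2K_\theta\,d\theta$ is continuous in $y$. Summing Proposition~\ref{prop:trace} over $\rho=2^{-j}\rho_0$, $j\geq1$, gives
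\begin{equation}\label{eq:fin}
\Big|\int_I\big(G-G^{\rho_0}\big)(x,f(x))\,dx\Big|\le C\rho_0^\kappa .
\end{equation}

Let $N'\to\infty$ and then $N\to\infty$. Then $\Theta(x,y)\to\phi_{\bfs}(x,y)$ unless $y$ lies on the forward orbit of $x$. This exception concerns a null subset of the square and only countably many points of the curve. So \eqref{eq:fin} holds with $G=\chi(\phi_{\bfs})$. By Lemma~\ref{lem:plane}, $G^{\rho_0}(x,f(x))=\chi(\Phi(T,\bfs))$ for a.\,a.\ $x$. Let $\rho_0\to0$. We conclude that, almost everywhere on the curve,
\begin{equation}\label{eq:dich}
\phi_{\bfs}\le1\ \text{ if }\ \Phi(T,\bfs)=0,\qquad \phi_{\bfs}\ge2\ \text{ if }\ \Phi(T,\bfs)=\infty .
\end{equation}

For general $\bfs$ and $\beta>0$, apply \eqref{eq:dich} to the sequence $\min(\beta s_n,n^{1+\kappa})$. Its gauge is $\min(\beta\phi_{\bfs},\phi_{1+\kappa})$. By the Borel--Cantelli lemma $\phi_{1+\kappa}=\infty$ a.\,e.\ on the square, so this gauge has almost sure value $\Phi(T,\bfs)$ there.

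If $\Phi(T,\bfs)=\infty$, we get $\beta\phi_{\bfs}\ge2$ a.\,e.\ on the curve, and we let $\beta\to0$. In particular $\phi_{1+\kappa}=\infty$ a.\,e.\ on the curve. If $\Phi(T,\bfs)=0$, we therefore get $\beta\phi_{\bfs}\le1$ a.\,e.\ on the curve, and we let $\beta\to\infty$.
\end{proof}

\section{\bf\large Proof of Theorem \ref{thm:lines}}

We use pseudo-Anosov maps without fixed points. Such maps are known to exist (see \cite{L}); we construct the ones we need.

Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ act on $\mathbb T^2$. Its eigenvalues are $\vartheta^{\pm1}$. Choose two periodic orbits $P_1,P_2$ of periods $n_1,n_2>m$. Let $M$ be a prime larger than $n_1$, $n_2$, and the number of fixed points of $A^j$ for each $j\le m$.

Consider the classes in $H^1(\mathbb T^2\setminus(P_1\cup P_2);\Z/M)$ with monodromy $n_2$ around each point of $P_1$ and $-n_1$ around each point of $P_2$. They form a coset of $H^1(\mathbb T^2;\Z/M)$, which is preserved by $A$. Since $\det(A-1)=-1$, one of them is fixed by $A$. It defines a connected cyclic branched cover $X\to\mathbb T^2$. On $X$, the map $A$ lifts to an affine map $\tilde A$ that commutes with the deck generator $\sigma$.

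Fix $1\le j\le m$. A fixed point of $\sigma^i\tilde A^j$ lies over a fixed point of $A^j$, which is not a branch point. On the fibre over such a point, $\tilde A^j$ acts as a power of $\sigma$. So each fixed point of $A^j$ accounts for only one $i\in\Z/M$. Hence some $\Psi=\sigma^i\tilde A^j$ has no fixed point. By compactness, $\dist(z,\Psi z)\ge\delta_0>0$ for all $z\in X$.

Call the direction expanded by $\tilde A$ horizontal and the contracted direction vertical. The vertical flow is minimal and uniquely ergodic \cite{FLP}. Its first return map to a horizontal segment, identified with $\ui$, is a uniquely ergodic IET $T$. Choose a small interval $I\subset\ui$ such that $\Psi(I)$ flows into $\ui$ in a fixed time without meeting a singularity. This defines an affine map $f\colon I\to\ui$ of slope $\vartheta^j$.

Suppose that $x\in I$, $n\geq1$, and $n|T^nx-f(x)|<\eps\le1$. Then $x$ is joined to $\Psi x$ by a path whose vertical parts have length at most $Cn$ and whose horizontal part has length at most $C\eps/n$. Apply $\tilde A^k$, with $\vartheta^k$ comparable to $n/\sqrt\eps$. Since $\tilde A$ commutes with $\Psi$, the point $z=\tilde A^kx$ satisfies $\dist(z,\Psi z)\le C'\sqrt\eps$. Thus $\eps\ge(\delta_0/C')^2$, and $\phi_1$ is bounded away from zero on the graph of $f$. \qed

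\section{\bf\large Questions}

Our methods leave the following problems open.

{\bf Problem 1.} Can $\EE(T)$ in Theorem~\ref{thm:main} always be taken finite? Can it be taken to consist of algebraic numbers? Theorem~\ref{thm:lines} shows only that its size has no bound independent of $T$.

{\bf Problem 2.} Does Theorem~\ref{thm:all} hold on every strictly convex curve? By Theorem~\ref{thm:main} it does for $s_n=n$.

\end{document}
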